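\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tN}{\tilde{N}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Df}[Th]{Definition}
\newtheorem{Com}[Th]{Comment}

\begin{document}
\title{A Direct Proof of the Compensator Characterization\\ of Planar Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanoff proved that if a strictly simple planar point process satisfies the
conditional independence property (F4) and has continuous conditional avoidance
probabilities, then its *-compensator is given by a regenerative formula and,
together with the initial distribution, determines its law. We give a short and
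elementary proof of this theorem. The $k$th single line of the process consists
of the jump points that dominate exactly $k-1$ others. This description reduces
the theorem to one identity for the conditional probability that a rectangle is
empty. Summing over the cells of a grid gives the compensator, and multiplying
over them gives the law. No result from the theory of planar martingales is
assumed.
\end{abstract}

\noindent{\bf Keywords and phrases:} planar point process, *-compensator,
condition (F4), single line process, avoidance probability, rank

\smallskip
\noindent{\bf AMS Subject Classifications:} 60G55, 60G48.

\section{Background and Motivation}\label{s1}

A point process $N$ on $\RR_+$ can be constructed one jump at a time. Let
$\Lambda_k$ be the cumulative hazard of the $k$th jump time, given the history
at the previous one. If $\Lambda_k$ is continuous, then for $s\le t$
\begin{equation}\label{line}
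P(N(s,t]=0\mid\F(s))=e^{-\Lambda_k(s,t]}\quad\text{on }\{N(s)=k-1\}.
\end{equation}
This identity lies behind two classical facts \cite{Jacod}:
\begin{itemize}
\item The compensator has a regenerative form: it grows like $\Lambda_k$ for as
long as $N=k-1$.
\item The compensator and the initial distribution determine the law of $N$.
\end{itemize}

How much of this remains true in the plane? Several planar compensators have
been studied (see \cite{IMbook}), and the one that concerns us, the
*-compensator, need not determine the law. One response is to change the index
set. Merzbach and Nualart \cite{MN} use a representation by a one-parameter
marked process. Mazziotto and Merzbach \cite{MM} split the process into
\emph{single lines}, which are sets of mutually incomparable jump points, and
Ivanoff, Merzbach and Plante \cite{IMP} use these lines to characterize the law
by a family of compensators on a larger space. Ivanoff
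\cite[Theorem 7.1]{Iv} showed that under condition (F4) both facts above hold
for the *-compensator on the quadrant itself. Her theorem is restated as
Theorem \ref{main} below, and our purpose is to simplify its proof.

The argument in \cite{Iv}, the only one that we know of, has three stages. It
shows that (F4) is inherited by each line when the earlier lines are given,
identifies that line with the first line of a Cox process, and transfers the
resulting compensator back to the filtration of $N$. The first and last stages
require discrete approximations of stopping sets and stopping times. The
argument also draws on the martingale characterization of Cox processes
\cite{IMbook}, the uniqueness theorem for continuous compensators
\cite{Dozzi,Gushchin}, and a lemma on single lines from \cite{IMP}.

We need none of these stages or results. Instead we prove the planar form of
(\ref{line}): if $N=k-1$ at the three corners of a rectangle $C=(s,t]$ other
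than $t$, then, given the *-past of $s$, the rectangle is empty with
probability $e^{-\Lambda_k(C)}$. The reason is that on this event the first
$k-1$ lines lie in the *-past of $s$. By (F4), only the part of that past below
$t$ matters, and this part contains nothing but points of those lines. Both
halves of the theorem follow from the identity by elementary measure theory.

Some ingredients are borrowed. Lemma \ref{F4lem} is attributed in \cite{Iv} to
Dozzi \cite{Dozzi}, and we include a proof. Sorting points by the number of
points that they dominate is familiar from the layers of a sample \cite{BS} and
from $k$-records \cite{Gnedin}. The first equality of Theorem \ref{avoid} is a
form of \cite[Lemma 5.3]{IMP} and \cite[Theorem 6.3]{Iv}. Sums of conditional
probabilities over fine partitions appear in Papangelou \cite{Pap}, and our
uniform integrability estimate is the one from Rao's proof of the Doob--Meyer
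decomposition \cite{Rao}.

The *-compensator and (F4) are defined in \S\ref{s2}. In \S\ref{s3} and
\S\ref{s4} the lines and stopping sets of \cite{Iv} are translated into
statements about ranks. The identity for a rectangle is proved in \S\ref{s5},
the theorem is deduced in \S\ref{s6}, and \S\ref{s7} mentions two possible
extensions.

\section{Compensators on $\RR_+^2$}\label{s2}

For $s,t\in\RR_+^2$, the relations $s\le t$ and $s\ll t$ mean that
$s_i\le t_i$, respectively $s_i<t_i$, for $i=1,2$. Put
\[
A_t=\{u:u\le t\},\qquad D_t=\{u:u_1\le t_1\text{ or }u_2\le t_2\},\qquad
(s,t]=\{u:s\ll u\le t\}.
\]
A \emph{lower layer} is a set that contains $A_t$ whenever it contains $t$. A
measure and its distribution function share one symbol, so that $X(t)=X(A_t)$,
and $X|_B$ is the restriction of $X$ to $B$.

Throughout, $N$ is a \emph{strictly simple} point process on a complete
probability space, and $E[N(t)]<\infty$ for all $t$. Thus, after a null set is
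discarded, every realization has finitely many jump points in each bounded set,
none on the axes, and no two on the same horizontal or vertical line. Let $\F_0$
be an initial $\sigma$-field. For a lower layer $L$, let $\F(L)$ be generated by
$\F_0$, the null sets and the variables $N(t)$, $t\in L$. Put
\[
\F(t)=\F(A_t),\qquad \F^1(t)=\bigvee_{r\ge0}\F(t_1,r),\qquad
\F^2(t)=\bigvee_{r\ge0}\F(r,t_2),
\]
and $\F^*(t)=\F(D_t)=\F^1(t)\vee\F^2(t)$.

If $L$ is a countable union of rectangles $A_t$, then $\F(L)$ is the completion
of $\F_0\vee\sigma(N|_L)$. Every $\F(L)$-measurable variable is then a.s.\ equal
to $f(\omega,N|_L)$, where $f$ is jointly measurable with respect to $\F_0$ and
the usual $\sigma$-field on counting measures. We call such an $f$ a
\emph{functional}.

For $T\gg0$, let $\CC_n=\CC_n(T)$ be the partition of $(0,T]$ into a
$2^n\times2^n$ grid of congruent \emph{cells}. For a cell $C=(s,t]$ we write
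$s_C=s$, $t_C=t$ and
\[
L_C=A_t\setminus C=A_{(s_1,t_2)}\cup A_{(t_1,s_2)}\subseteq D_s.
\]
Cells are always listed column by column from the left, and upwards within each
column. In this order,
\begin{equation}\label{order}
\text{the cells in $L_C$ precede $C$, and the cells preceding $C$ lie in
$D_{s_C}$.}
\end{equation}

\begin{Df}
The \emph{*-compensator} of $N$ is zero on the axes, and for $T\gg0$ it is the
weak $L^1$ limit
\begin{equation}\label{def}
\tN^*(T)=\lim_{n\to\infty}\sum_{C\in\CC_n(T)}E[N(C)\mid\F^*(s_C)].
\end{equation}
\end{Df}

\begin{Df}[\cite{CW}]
Condition (F4) holds if, for every $t$, $\F^1(t)$ and $\F^2(t)$ are
conditionally independent given $\F(t)$.
\end{Df}

The following lemma is our only use of (F4).

\begin{Lem}\label{F4lem}
Assume (F4), and let $C=(s,t]$. If $X$ is integrable and $\F(t)$-measurable,
then $E[X\mid\F^*(s)]=E[X\mid\F(L_C)]$.
\end{Lem}

\begin{proof}
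Subtracting $E[X\mid\F(L_C)]$ from $X$, we may assume that this conditional
expectation is zero. It then suffices to show that $E[XZ_1Z_2]=0$ for bounded
$\F^i(s)$-measurable $Z_i$. Put $u=(s_1,t_2)$ and $v=(t_1,s_2)$. Since $Z_1$ is
$\F^1(u)$-measurable and $XZ_2$ is $\F^2(u)$-measurable, (F4) at $u$ allows us
to replace $Z_1$ by $Z_1'=E[Z_1\mid\F(u)]$. Since $XZ_1'$ is
$\F^1(v)$-measurable and $Z_2$ is $\F^2(v)$-measurable, (F4) at $v$ allows us to
replace $Z_2$ by $Z_2'=E[Z_2\mid\F(v)]$. Finally $E[XZ_1'Z_2']=0$, because
$Z_1'Z_2'$ is $\F(L_C)$-measurable.
\end{proof}

\section{The geometry of the single lines}\label{s3}

We first recall how the lines are defined in \cite[\S4]{Iv}. Let $\xi_0$ be the
union of the axes and let $\xi_0^+=\RR_+^2$. For $j\ge1$, let $\EE_j$ be the set
of minimal elements of $\{t:N(t)\ge j\}$, and put
\[
\xi_j=\{t:N(s)<j\text{ for all }s\ll t\},\qquad
\xi_j^+=\bigcap_{\epsilon,\epsilon'\in\EE_j,\ \epsilon\ne\epsilon'}
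D_{\epsilon\vee\epsilon'},
\]
an empty intersection being $\RR_+^2$.

\begin{Df}
For $k\ge1$, the $k$th \emph{line} $M_k$ is the point process formed by the
minimal elements among the jump points of $N$ in
$\xi_{k-1}^+\setminus\xi_{k-1}$. We write $N_k=M_1+\dots+M_k$ and $N_0=0$.
\end{Df}

There is a simpler description. Call $N(\tau)$ the \emph{rank} of a jump point
$\tau$.

\begin{Lem}\label{rank}
For every $k\ge1$ and $t\in\RR_+^2$:
\begin{enumerate}
\item[(a)] The jump points of $M_k$ are the jump points of $N$ of rank $k$.
\item[(b)] $N(t)\ge k$ if and only if $N_k(t)\ge k$.
\item[(c)] $N(t)=k-1$ if and only if $N_{k-1}(t)=k-1$ and $M_k(t)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The case $k=1$ is clear, so let $k=j+1\ge2$. A jump point $\tau$ lies
outside $\xi_j$ exactly when its rank exceeds $j$. It lies in $\xi_j^+$ exactly
when at most one point of $\EE_j$ is $\ll\tau$. Let $S$ be the set of jump
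points $\ll\tau$.

If $\tau$ has rank $j+1$, then $\sup S$ is the only point of $\EE_j$ that is
$\ll\tau$, and $S\subseteq\xi_j$. So $\tau$ belongs to $M_k$. Conversely, let
$\tau$ belong to $M_k$. Then $|S|\ge j$. Since $\xi_j^+$ is a lower layer, the
minimality of $\tau$ shows that all ranks in $S$ are at most $j$. The supremum
of the $j$ leftmost points of $S$ and the supremum of its $j$ lowest points both
belong to $\EE_j$ and are $\ll\tau$. They therefore coincide, and so do these
two sets of $j$ points. Any further point of $S$ would dominate all $j$ of them
and have rank greater than $j$. Hence $|S|=j$.

(b) The $i$th jump point from the left in $A_t$ has rank at most $i$.

(c) If $N(t)=k-1$, all ranks in $A_t$ are less than $k$. Conversely, the two
conditions give $N(t)\ge N_k(t)=k-1$, and (b) excludes $N(t)\ge k$.
\end{proof}

By (a), $N=\sum_kM_k$, and for a Borel lower layer $L$ the restriction $M_k|_L$
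is a measurable function of $N|_L$.

\section{Stopping sets and their histories}\label{s4}

The history of the stopping set $\xi_j$ is
\[
\F(\xi_j)=\{G:\ G\cap\{\xi_j\subseteq L\}\in\F(L)
\text{ for every closed lower layer }L\}.
\]
We shall use just two of its properties, both read off from this definition.

\begin{Lem}\label{hist}
For every $j\ge0$:
\begin{enumerate}
\item[(a)] $\F_0\vee\sigma(N_j)\subseteq\F(\xi_j)$.
\item[(b)] If $G\in\F(\xi_j)$ and $G\subseteq\{N(s)\ge j\}$, then
$G\in\F^*(s)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (b), note that $N(s)\ge j$ implies $\xi_j\subseteq D_s$.

For (a), we may assume that $j\ge1$ and that the closed lower layer $L$ contains
the axes. Let $L'$ be the union of the $A_t$ with $t\in L$ and $t_2$ rational.
This reduces to a countable union, so $N|_{L'}$ is $\F(L)$-measurable. If $\tau$
has rank at most $j$, then $(\tau_1,r)\in\xi_j$ for all $r$ slightly larger than
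$\tau_2$. Hence $N_j=N_j|_{L'}$ on $\{\xi_j\subseteq L\}$. It remains to note
that
\[
\{\xi_j\subseteq L\}=\{N(L'\cap A_u)\ge j\text{ for all rational }u\notin L\}
\in\F(L).
\]
The inclusion from left to right follows from Lemma \ref{rank}(b). The other
holds because for each $t\notin L$ there is a rational $u\ll t$ outside $L$.
\end{proof}

\section{The avoidance probabilities of a single line}\label{s5}

\begin{Df}[{\cite[Definition 6.2]{Iv}}]\label{reg}
A version of the conditional avoidance probability function
\[
P_0^{(k)}(t)=P(M_k(t)=0\mid\F(\xi_{k-1}))
\]
is \emph{continuous and regular} if, for every $\omega$, the function
$\Lambda_k=-\ln P_0^{(k)}$ vanishes on the axes, is continuous, and has
non-negative increments over rectangles. Then $\Lambda_k$ is the distribution
function of a locally finite measure that charges no horizontal or vertical
line.
\end{Df}

In this section we assume (F4), fix $k\ge1$ and $T\gg0$, and assume that
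$P_0^{(k)}$ has such a version. We abbreviate
\[
K=N_{k-1},\qquad M=M_k,\qquad \G=\F(\xi_{k-1}),\qquad \Lambda=\Lambda_k.
\]
A \emph{staircase} is a finite union of rectangles $A_u$ whose corners $u$ are
vertices of the grids $\CC_n(T)$. For a staircase $L$, put
\[
\pi(L)=P(M(L)=0\mid\G)\ \ge\ e^{-\Lambda(T)}>0.
\]
There are only countably many cells and staircases, so one null set serves for
all the relations below. With a cell $C=(s,t]$ we associate the events
\[
V_C=\{K(s)=K(t)=k-1\}\in\G,\qquad B_C=\{N(s)=N(L_C)=k-1\}\in\F(L_C).
\]

The next lemma is the main step.

\begin{Lem}\label{cell}
For each cell $C=(s,t]$ there is a $\G$-measurable variable $q_C$ such that
\begin{align}
P(N(C)=0\mid\F^*(s))&=q_C&&\text{on }B_C,\label{q1}\\
\pi(L\cup C)&=q_C\,\pi(L)&&\text{on }V_C,\label{q2}
\end{align}
for every staircase $L$ with $L_C\subseteq L\subseteq D_s$.
\end{Lem}

\begin{proof}
The event $B_C$ says that $N=k-1$ at the three corners of $C$ other than $t$.
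Also, $K(s)=k-1$ forces $K(C)=0$, since every jump point in $C$ then has rank at
least $k$. So Lemma \ref{rank}(c), applied at those three corners, gives
\[
B_C=V_C\cap\{M(L_C)=0\}.
\]
On this event $N|_{L_C}=K|_{L_C}$. Moreover, by Lemma \ref{rank}(c) at $t$, on
this event $N(C)=0$ if and only if $M(C)=0$.

By Lemma \ref{F4lem}, $P(N(C)=0\mid\F^*(s))=f(\omega,N|_{L_C})$ for some
functional $f$ with values in $[0,1]$. Put $q_C=f(\omega,K|_{L_C})$. This is
$\G$-measurable by Lemma \ref{hist}(a), and (\ref{q1}) holds.

Now let $G\in\G$ with $G\subseteq V_C$, and put $H=G\cap\{M(L)=0\}$. Then
$H\in\F^*(s)$, by Lemma \ref{hist}(b) and because $L\subseteq D_s$. Also
$H\subseteq B_C$, because $L_C\subseteq L$. Therefore
\[
P(G\cap\{M(L\cup C)=0\})=P(H\cap\{N(C)=0\})=E[I(H)\,q_C]=E[I(G)\,q_C\,\pi(L)],
\]
which is (\ref{q2}).
\end{proof}

The factor $q_C$ does not depend on $L$. Multiplying over the cells will now
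identify it.

\begin{Th}\label{avoid}
Almost surely, for every staircase $L$,
\begin{equation}\label{prod}
-\ln P(M_k(L)=0\mid\F(\xi_{k-1}))=\Lambda_k(L)
=\lim_{n\to\infty}\sum_{C\in\CC_n,\ C\subseteq L}I(V_C)\,\Lambda_k(C),
\end{equation}
and for every cell $C=(s,t]$,
\begin{equation}\label{key}
P(N(C)=0\mid\F^*(s))=e^{-\Lambda_k(C)}\quad\text{on }\{N(s)=N(L_C)=k-1\}.
\end{equation}
\end{Th}

\begin{proof}
Take $n$ so large that the corners of $L$ are vertices of $\CC_n$. Let
$C_1,\dots,C_m$ be the cells in $L$, in order, let $L_0$ be the part of $L$ on
the axes, and put $L_j=L_{j-1}\cup C_j$. Then
\[
-\ln\pi(L)=\sum_{j=1}^m\ln\frac{\pi(L_{j-1})}{\pi(L_j)}.
\]
By (\ref{order}) and (\ref{q2}), the $j$th term equals $-\ln q_{C_j}$ on
$V_{C_j}$. In any case it is non-negative and, since $\ln x\le x-1$, at most
\[
e^{\Lambda(T)}\,P\big(M(L_{j-1})=0,\ M(C_j)>0\mid\G\big).
\]
The events in this bound are disjoint, and $V_{C_j}\in\G$. So the terms for
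which $V_{C_j}$ fails add up to at most $e^{\Lambda(T)}P(R_n\mid\G)$, where
\[
R_n=\bigcup_{C\in\CC_n}\big(V_C^c\cap\{M(C)>0\}\big).
\]
At a jump point $\tau$ of $M$ we have $K(\tau)=k-1$, and by strict simplicity
$K$ is constant near $\tau$. Hence $I(R_n)\to0$, and $P(R_n\mid\G)\to0$ a.s.\ by
dominated convergence. This proves that
\begin{equation}\label{lim}
-\ln\pi(L)=\lim_{n\to\infty}\sum_{C\in\CC_n,\ C\subseteq L}I(V_C)(-\ln q_C).
\end{equation}

It follows that $\ell=-\ln\pi$ satisfies
$\ell(L\cup L')+\ell(L\cap L')=\ell(L)+\ell(L')$ for staircases $L,L'$, since
the sums in (\ref{lim}) do so for large $n$. The measure $\Lambda$ satisfies the
same relation, and $\ell(A_u)=\Lambda(A_u)$ by definition. By induction on the
number of rectangles, $\ell=\Lambda$ on all staircases. Taking $L=L_C$ in
(\ref{q2}) now gives $q_C=e^{-\Lambda(C)}$ on $V_C\supseteq B_C$. Thus
(\ref{lim}) becomes (\ref{prod}), and (\ref{q1}) becomes (\ref{key}).
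\end{proof}

\section{The compensator of a general point process}\label{s6}

Three steps remain.
\begin{enumerate}
\item We rewrite the regenerative formula as the distribution function of the
measure
\[
\gamma(B)=\sum_{k\ge1}\Lambda_k\big(B\cap\{u:N(u)=k-1\}\big).
\]
\item We sum (\ref{key}) over the cells and find that $\tN^*=\gamma$.
\item We recover the law of each line from $\tN^*$ by means of (\ref{prod}).
\end{enumerate}

\begin{Th}[{Ivanoff \cite[Theorem 7.1]{Iv}}]\label{main}
Let $N$ be a strictly simple point process on $\RR_+^2$ with $E[N(t)]<\infty$
for all $t$. Suppose that (F4) holds and that each $P_0^{(k)}$, $k\ge1$, has a
continuous regular version. Then for every $t$, almost surely,
\begin{equation}\label{regen}
\tN^*(t)=\sum_{k=1}^\infty\Lambda_k(A_t\cap\xi_k)\,I(t\notin\xi_{k-1}).
\end{equation}
Moreover, $Q=P|_{\F_0}$ and $\tN^*$ characterize the law of $N$.
\end{Th}

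\begin{Com}\label{meaning}
As on the half line, the last assertion treats the compensator as a function of
the observed past. By Lemma \ref{F4lem} the sums in (\ref{def}) are
$\F(T)$-measurable, and hence so is their limit. Thus there are functionals
$\Gamma_t$ with $\tN^*(t)=\Gamma_t(\omega,N|_{A_t})$ a.s. The assertion is that
two probability measures that satisfy the hypotheses, agree on $\F_0$ and admit
the same functionals $\Gamma_t$ must agree on $\F_0\vee\sigma(N)$.
\end{Com}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of (\ref{regen}) vanish on the axes. In steps 1 and 2 we fix $T\gg0$
and prove (\ref{regen}) at $t=T$.

\medskip
\noindent{\bf 1.}
By (\ref{prod}) with $L=A_T$, the measure $\Lambda_k|_{A_T}$ is carried by
$\{u:N_{k-1}(u)=k-1\}$, and on this set $N(u)\ge k-1$. The axes and the
horizontal and vertical lines through the jump points are $\Lambda_k$-null. Off
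these lines, $u\in\xi_k$ if and only if $N(u)\le k-1$. Hence
\[
\Lambda_k(A_T\cap\xi_k)=\Lambda_k\big(A_T\cap\{u:N(u)=k-1\}\big).
\]
If $T\in\xi_{k-1}$, then $N(u)<k-1$ for all $u\ll T$, and this quantity is zero.
So the right side of (\ref{regen}) equals $\gamma(T)$.

\medskip
\noindent{\bf 2.}
For a cell $C=(s,t]\in\CC_n$, let $x_C=I(N(L_C)=N(s),\ N(C)>0)$. By
(\ref{key}),
\[
y_C:=E[x_C\mid\F^*(s)]=I(N(L_C)=N(s))\big(1-e^{-\Lambda_{N(s)+1}(C)}\big).
\]
Put $Y_n=\sum_{C\in\CC_n}y_C$. We have $x_C\le N(C)$, and $\sum_Cx_C=N(T)$ as
soon as no row or column of the grid contains two jump points. By dominated
convergence,
\begin{equation}\label{err1}
E\sum_{C\in\CC_n}\big|E[N(C)\mid\F^*(s_C)]-y_C\big|
=E\Big[N(T)-\sum_{C\in\CC_n}x_C\Big]\longrightarrow0.
\end{equation}

Next fix $\omega$, let $\mu=\Lambda_1+\dots+\Lambda_{N(T)+1}$, and let
$\delta_n$ be the largest $\mu$-measure of a row or column of $\CC_n$. By
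continuity, $\delta_n\to0$. If the row and the column of $C$ contain no jump
point, then $N=N(s_C)$ throughout $C$ and $y_C=1-e^{-\gamma(C)}$, so that
$|y_C-\gamma(C)|\le\gamma(C)^2\le\delta_n\mu(C)$. The other cells fill at most
$2N(T)$ rows and columns, and for them both $y_C$ and $\gamma(C)$ lie in
$[0,\mu(C)]$. Therefore
\begin{equation}\label{err2}
\sum_{C\in\CC_n}|y_C-\gamma(C)|\le\delta_n\big(\mu(T)+2N(T)\big)
\longrightarrow0,
\end{equation}
and in particular $Y_n\to\gamma(T)$ a.s.

It remains to check that $(Y_n)$ is uniformly integrable. List the cells of
$\CC_n$ in order as $C_1,C_2,\dots$, and for $c>0$ put
$U_j=\{y_{C_1}+\dots+y_{C_j}>c\}$. By Lemma \ref{F4lem} each $y_C$ is
$\F(L_C)$-measurable, so $U_j\in\F^*(s_{C_j})$ by (\ref{order}). Hence
\[
E(Y_n-c)^+\le E\sum_jy_{C_j}I(U_j)=E\sum_jx_{C_j}I(U_j)
\le E\big[N(T)\,I(Y_n>c)\big].
\]
Since $P(Y_n>c)\le E[N(T)]/c$, the right side tends to zero as $c\to\infty$,
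uniformly in $n$. Thus $Y_n\to\gamma(T)$ in $L^1$. By (\ref{err1}), the sums in
(\ref{def}) converge to $\gamma(T)$ in $L^1$, and (\ref{regen}) is proved.

\medskip
\noindent{\bf 3.}
Fix $k$ and $T$, and return to the notation of \S\ref{s5}. Put
$\HH_j=\F_0\vee\sigma(M_1,\dots,M_j)$, without completion. For a cell $C=(s,t]$,
let $g_C$ be the increment over $C$ of the function
$u\mapsto\Gamma_u(\omega,K|_{A_u})$. It is $\HH_{k-1}$-measurable.

On $V_C\cap\{M(t)=0\}$, Lemma \ref{rank}(c) shows that $N|_{A_t}=K|_{A_t}$ and
that $N=k-1$ throughout $C$. On this event, therefore,
$g_C=\gamma(C)=\Lambda_k(C)$ a.s. So the event
$W=V_C\cap\{g_C\ne\Lambda_k(C)\}$, which belongs to $\G$, satisfies
\[
0=P(W\cap\{M(t)=0\})=E\big[I(W)\,e^{-\Lambda_k(t)}\big].
\]
Hence $P(W)=0$, and (\ref{prod}) gives, for every staircase $L$,
\begin{equation}\label{inv}
P(M_k(L)=0\mid\F(\xi_{k-1}))
=\exp\Big(-\liminf_{n\to\infty}\sum_{C\in\CC_n,\ C\subseteq L}I(V_C)\,g_C\Big)
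\quad\text{a.s.}
\end{equation}
The right side is $\HH_{k-1}$-measurable and is constructed from the $\Gamma_t$
without reference to $P$.

Now take two measures as in Comment \ref{meaning}, and suppose that they agree
on $\HH_{k-1}$, as they do for $k=1$. By (\ref{inv}) with $T=(2^m,2^m)$ and $m$
large, they agree on all events $H\cap\{M_k(L)=0\}$, where $H\in\HH_{k-1}$ and
$L$ is a finite union of rectangles $A_u$ with dyadic corners. These events form
a $\pi$-system. It generates $\HH_k$, because the jump points of $M_k$ are
incomparable, so that for dyadic $t\gg0$
\[
M_k(t)=\lim_{n\to\infty}\#\{C\in\CC_n(t):M_k(L_C)=0,\ M_k(t_C)>0\}.
\]
By induction the two measures agree on every $\HH_k$, and hence on
$\F_0\vee\sigma(N)$.
\end{proof}

\begin{Com}
The proof shows that the limit in (\ref{def}) exists in the norm of $L^1$. It
also shows that $N-\gamma$ is a strong martingale. Indeed, (\ref{err1}),
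(\ref{err2}) and uniform integrability give
$\sum_C|E[N(C)\mid\F^*(s_C)]-\gamma(C)|\to0$ in $L^1$. Summing over the cells in
$(s,T]$ and conditioning on $\F^*(s)$, we obtain
$E[(N-\gamma)(s,T]\mid\F^*(s)]=0$ whenever $s$ is a vertex of a grid. For any
other $s\le T$, let vertices decrease to $s$.
\end{Com}

\section{Conclusion}\label{s7}

Once the lines are described by ranks, the regenerative formula and the
characterization of the law both follow from Lemma \ref{cell}. The proof may be
useful for two of the problems raised in \cite{Iv}, which we have not pursued
here.
\begin{itemize}
\item \emph{Discontinuous avoidance probabilities.} Continuity plays no part in
\S\ref{s5}. It is used in \S\ref{s6} to neglect horizontal and vertical lines
and to replace $1-e^{-\gamma(C)}$ by $\gamma(C)$. These are the places where
correction terms would enter.
\item \emph{Higher dimensions.} Ranks make sense on $\RR_+^d$, and so does the
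conclusion of Lemma \ref{F4lem}. That conclusion is a natural candidate to
replace (F4) when $d>2$.
\end{itemize}

\end{document}
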